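# Lagrangian distributions on moduli stacks of sheaves on Calabi–Yau four-folds, without gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Borisov, Katzarkov, Sheshmani and Yau that the stable part of a derived Quot-stack of a Calabi–Yau four-fold carries a global real Lagrangian distribution. The distribution is read off from the negative eigenspaces of one quadratic form, and it is tangent to a global fibration. No Darboux theorem is used, and no distributions are glued.

**MSC codes:** 14A20, 14J35, 14N35, 53D30

**Keywords:** Calabi–Yau four-folds, derived quotient stacks, shifted symplectic structures, Lagrangian distributions.

## Introduction

For a coherent sheaf $\mathcal F$ on a Calabi–Yau 4-fold, Serre duality gives a non-degenerate complex quadratic form on $\mathrm{Ext}^2(\mathcal F,\mathcal F)$. Choosing a maximal real subspace on which this form is negative definite is the algebraic counterpart of the anti-self-duality of [DT]. The form is part of a $-2$-shifted symplectic structure [PTVV]. Borisov, Katzarkov, Sheshmani and Yau showed that the choice can be made over the whole moduli stack, as a Lagrangian distribution. We give a direct proof of their result.

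**Theorem** ([BKSY2]). *Fix a Calabi–Yau 4-fold and a Hilbert polynomial. Let $X$ be the stable part of the corresponding derived Quot-scheme, and let $\omega=\omega_{\rm re}+i\omega_{\rm im}$ be the $-2$-shifted symplectic structure on $[X/\mathrm{GL}_n(\mathbb C)]$. The underlying $C^\infty$-stack has a globally defined invariant integrable distribution that is Lagrangian for $\omega_{\rm im}$ and negative definite for $\omega_{\rm re}$. It can be taken to be a purely derived foliation.*

### Background

The proof in [BKSY2] has two layers. First, the Darboux theorem for stacks [BBBJ] reduces the question, locally, to derived schemes. For these, the main theorem of [BKSY1] shows that the required distributions form a soft sheaf. That theorem rests on the Darboux theorem of [BBJ], a strictification theorem for isotropic distributions, and a gluing argument. The recent treatment in [KS] also goes through strictification and gluing. None of these results is used here.

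Our argument runs as follows. Let $U$ be the degree $0$ part of $X$. Let $E$ be the bundle on $U$ dual to the functions of degree $-1$, and $F$ the bundle of functions of degree $-2$. Every real subbundle $N\subseteq E$ defines a fibration, so integrability is automatic. Along the fibres of $X\to U$ the form $\omega$, with all its higher terms, is cohomologous to one complex quadratic form $q$ on $E$. The rank of $q$ may jump, but the form

$$Q(v,\eta)=q(v)+\langle\delta\eta,v\rangle\qquad\text{on }E\oplus F$$

has locally constant rank along the classical locus. The negative eigenspaces of $\operatorname{Re}Q$ therefore form a bundle. This bundle is the graph of a map $N\to F$. The domain of the map gives the distribution, and the map itself gives the isotropic structure.

Several ingredients have earlier sources. Cutting $E$ down by a real negative subbundle, under conditions like those of Proposition 2, is due to Borisov and Joyce [BJ, §3], who work chart by chart. That the Lagrangian condition does not depend on the isotropic structure was observed in [BKSY1], and reductivity is used to make forms invariant in [BKSY2]. The form $Q$ is a symmetric version of Ranicki's instant surgery obstruction [Ra].

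The closest global construction is that of Oh and Thomas [OT1, OT2]. They use a self-dual three-term complex on the classical moduli space and a maximal definite real subbundle of its middle term. Their aim is the virtual cycle, rather than an isotropic structure for the closed form.

### Applications

The construction yields directly an invariant subcomplex of the tangent complex. It is tangent to an equivariant fibration over the derived zero locus of an invariant section of $E/N$. It also yields a representative of $\omega$ whose imaginary part vanishes identically on the leaves (Remark 2).

Softness of the sheaf of distributions, the intermediate step in [BKSY2], is not needed and is not reproved. We do not discuss the shifted potential, whose construction [BKSY2] defers.

### Contents of the paper

Section 1 records what is used about derived Quot-schemes. Section 2.1 reduces $\omega$ to the quadratic form $q$. Section 2.2 attaches a distribution to a subbundle $N$ and gives a criterion for it to be Lagrangian. Section 3 constructs $N$ and proves the Theorem.

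## 1. Derived Quot-schemes and their underlying $C^\infty$-manifolds

A *dg manifold* $X$ is a smooth quasi-projective complex variety $U$ with a sheaf $(\mathcal O^\bullet,\delta)$ of non-positively graded commutative dg algebras. We require that $\mathcal O^0=\mathcal O_U$ and that the graded algebra $\mathcal O^\bullet$ is locally free over $\mathcal O_U$ on generators of negative degree, finitely many in each degree. In [BKSY2] there are finitely many generators in all. We allow the wider notion because it is the one used in [BKS2], which corrects the original construction of derived Quot-schemes in [CFK].

We use only the following two properties of the objects in the Theorem.

**(A)** A linearly reductive group $G$ acts on the dg manifold $X$ through a quotient $\overline G$, and $U$ is a principal $\overline G$-bundle over a quasi-projective variety $B$.

**(B)** The stack $[X/G]$ carries a $-2$-shifted symplectic structure $\omega$. In particular its cotangent complex is perfect.

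Both belong to the setting in which the Theorem is stated. There $G=\mathrm{GL}_n(\mathbb C)$, scalars act trivially, and $\overline G=\mathrm{PGL}_n(\mathbb C)$. The variety $U$ is an equivariant vector bundle over the locus of stable points with trivial $\overline G$-stabilizer in a product of Grassmannians. So (A) follows from Luna's slice theorem (see [HL, §4.2]). The form $\omega$ is pulled back from the stack of perfect complexes [PTVV, BKS1].

Let $E$ be the vector bundle dual to $\mathcal O^{-1}$, and put $F=\mathcal O^{-2}$. On $\mathcal O^{-1}$ we have $\delta\xi=\langle\xi,s\rangle$ for an invariant section $s$ of $E$. The *classical locus* is $Z=s^{-1}(0)$. At $x\in Z$ the tangent complex of $[X/G]$ is

$$\mathbb T_x=\big(\mathfrak g\to T_xU\xrightarrow{\,ds\,}E_x\xrightarrow{\;t\;}\mathbb T^2_x\to\mathbb T^3_x\to\cdots\big),$$

with $\mathfrak g$ in degree $-1$. For $v\in E_x$ the derivation $t(v)$ sends $\eta\in F_x$ to $\pm\langle\delta\eta,v\rangle$. Hence

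$$K_x:=\ker t=\{v\in E_x:\ \langle\delta\eta,v\rangle=0\text{ for all }\eta\in F_x\}.\tag{1}$$

We write $h^k=\dim_{\mathbb C}H^k(\mathbb T_x)$ and put

$$r(x)=h^1+2\operatorname{rk}_{\mathbb C}t .$$

By (B), $\omega$ induces perfect pairings

$$H^k(\mathbb T_x)\times H^{2-k}(\mathbb T_x)\longrightarrow\mathbb C.\tag{2}$$

The *underlying dg $C^\infty$-manifold* is $\underline X=(U,\mathcal A^\bullet)$. If $z_k$ are local generators of $\mathcal O^\bullet$, then $\mathcal A^\bullet$ is freely generated over $C^\infty_U$ by the real and imaginary parts of the $z_k$, and $\delta\bar z_k=\overline{\delta z_k}$. Thus $\mathcal A^{-1}$ is the real dual of $E$. The tangent complex of $[\underline X/G]$ at $x$ is $\mathbb T_x$ regarded as a real complex.

Two facts will be used throughout.

- By (A), smooth $\overline G$-equivariant bundles on $U$ are pulled back from the manifold $B$. Invariant metrics and invariant partitions of unity are obtained by choosing them on $B$.
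- Away from $Z$ there is locally a $\xi\in\mathcal A^{-1}$ with $\delta\xi=1$, so every dg $\mathcal A^\bullet$-module is acyclic there. Replacing $U$ by an invariant open neighbourhood of $Z$, in the metric topology, is therefore a weak equivalence and does not change the stack $[\underline X/G]$. We call this *shrinking $U$*. Accordingly, a globally defined distribution in [BKSY2] is a section of a sheaf on $Z/G$.

## 2. Forms and distributions on quotient stacks

### 2.1. The symplectic structure along the fibres of $X\to U$

We grade differential forms so that $\delta$ and the de Rham differential $d$ both have degree $1$ and anticommute. Put $\Omega^{\ge2}=\prod_{p\ge2}\Omega^p$, with differential $D=\delta+d$. On an affine dg manifold, a homotopically closed 2-form of degree $-2$ is a $D$-cocycle of degree $0$ in $\Omega^{\ge 2}$.

Pull back a finite affine cover of $B$ to an invariant affine cover $\{U_a\}$ of $U$. The nerve of the atlas $\coprod_aX|_{U_a}\to[X/G]$ consists of the affine dg manifolds

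$$X_{(j)}=\coprod_{a_0,\dots,a_j}\big(X|_{U_{a_0}\cap\dots\cap U_{a_j}}\times G^{j+1}\big)/G,\qquad j\ge0 .$$

Here $G$ acts diagonally, and the $k$-th face map omits the pair $(a_k,g_k)$. Let $\partial$ be the alternating sum of the pull-backs along the faces, and set

$$\mathbf C(X)=\prod_{j\ge0}\Gamma\big(X_{(j)},\Omega^{\ge2}\big)[-j],\qquad \mathbf D=\partial+(-1)^jD .$$

Closed forms constitute a stack [PTVV, Prop. 1.11], and $[X/G]$ is the homotopy colimit of the nerve. So $\omega$ is represented by a cocycle of degree $0$ in $\mathbf C(X)$. Algebraic forms are complex-valued smooth forms, which gives $\omega=\omega_{\rm re}+i\omega_{\rm im}$ in $\mathbf C(\underline X)\otimes\mathbb C$.

For an equivariant submersion $\underline X\to Y$ over $U$, define $\mathbf C(\underline X/Y)$ in the same way, using forms on $\underline X_{(j)}$ relative to $Y_{(j)}$. An invariant relative form on $\underline X$ is a cochain with $j=0$ that is killed by $\partial$.

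Take first $Y=U$. Then $D$ is linear over functions on $U$, and all relative forms have degree $\le0$. The forms of degree $0$ are generated by the commuting elements $d\xi$, for $\xi\in\mathcal A^{-1}$. We identify $d\xi$ with the linear function $u\mapsto\langle\xi,u\rangle$ on $E$. The degree $0$ part of $\Omega^{\ge2}_{\underline X/U}$ then consists of the formal power series $\psi(u)$ on the fibres of $E$ that have order at least $2$. For such a $\psi$, and for $\xi\in\mathcal A^{-1}$ and $\eta\in\mathcal A^{-2}$, the Leibniz rule gives

$$D(\xi\,\psi)=\langle\xi,s+u\rangle\,\psi(u),\qquad D(d\xi\,d\eta)=-\langle\xi,u\rangle\langle\delta\eta,u\rangle.\tag{3}$$

The component of $\omega$ with $j=0$ and $p=2$ restricts to a quadratic form on each $E|_{U_a}$. On $K_x$ this form is the pull-back of the quadratic form (2) on $H^1(\mathbb T_x)$. This fixes our sign convention. For the opposite convention, apply what follows to $-\omega$.

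We need Borel's theorem [MR, Ch. I, §1]: *a formal power series in $u\in\mathbb R^l$, whose coefficients are smooth functions of $y\in\mathbb R^m$, is the Taylor series along $u=0$ of a smooth function of $(y,u)$.* By a partition of unity, the same holds for series on the fibres of a vector bundle with values in another vector bundle.

**Proposition 1.** *The restriction of $\omega$ to $\mathbf C(\underline X/U)\otimes\mathbb C$ is cohomologous to an invariant smooth section $q$ of $\operatorname{Sym}^2_{\mathbb C}E^\vee$. For $x\in Z$, the form $q|_{K_x}$ is the pull-back of the non-degenerate form (2) on $H^1(\mathbb T_x)$.*

*Proof.* We first average. The restriction of $\omega$ is a cocycle $c=(c_j)$. Here $c_j(a_0,g_0;\dots;a_j,g_j)$ is a family of forms relative to $U$, invariant under the diagonal action of $G$. Since $\omega$ is algebraic, each $p$-form component of $c_j$ is a finite sum of forms multiplied by regular functions of $g_0,\dots,g_j$.

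Let $\int:\mathbb C[G]\to\mathbb C$ be the translation invariant functional with $\int1=1$, which exists because $G$ is linearly reductive. Let $\{\rho_a\}$ be an invariant partition of unity subordinate to $\{U_a\}$. On families that are smooth along $U$ and regular in the $g_k$ in the above sense, put

$$(\kappa b)(a_1,g_1;\dots;a_j,g_j)=\sum_a\rho_a\int b(a,g;a_1,g_1;\dots;a_j,g_j)\,dg .$$

The operator $\kappa$ preserves invariance. It commutes with $D$, because $D$ is linear over functions on $U\times G^{j+1}$. Expanding $\partial$ gives

$$\partial\kappa c_j+\kappa\partial c_j=c_j\quad(j\ge1),\qquad \kappa\partial c_0=c_0-f,$$

where $f=\kappa c_0$ is an invariant form defined on all of $U$. The cocycle condition reads $(-1)^jDc_{j+1}=\partial c_j$. Hence the cochain $\beta_j=\kappa c_{j+1}$ satisfies

$$\mathbf D\beta=c-f .$$

By construction $f=\sum_{p\ge2}f_p$, where $f_p$ is an invariant smooth section of $\operatorname{Sym}^p_{\mathbb C}E^\vee$.

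Next we remove the terms with $p>2$. View each $f_p$ as a symmetric multilinear form. By Borel's theorem, applied on $B$, there is a smooth equivariant map $E\to\operatorname{Sym}^2_{\mathbb C}E^\vee$ over $U$, written $u\mapsto P_u$, such that $P_u(v)$ has Taylor series

$$\sum_{p\ge2}f_p(u,\dots,u,v,v)$$

at $u=0$. In particular the Taylor series of $P_u(u)$ is $f$. Define

$$q=P_{-s}.$$

Let $\xi_k$ be a local frame of $\mathcal A^{-1}$, that is, real linear coordinates on the fibres of $E$. Then

$$P_u-q=\sum_k\langle\xi_k,s+u\rangle\,R^k_u,\qquad R^k_u=\int_0^1\frac{\partial P}{\partial\xi_k}\Big|_{-s+\tau(s+u)}\,d\tau .$$

Each $R^k_u$ is a quadratic form, so the Taylor series $\psi_k$ of $R^k_u(u)$ at $u=0$ has order at least $2$. The element $\gamma=\sum_k\xi_k\psi_k$ does not depend on the frame, so it is global and invariant. By (3), $D\gamma=f-q$. Therefore

$$c=q+\mathbf D(\beta+\gamma).\tag{4}$$

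Finally, by (4), the $2$-form component of $c_0$ differs from $q$ by a $\delta$-exact form. Such a form vanishes on the cocycles $K_x$, which proves the last assertion. ∎

### 2.2. Distributions defined by real subbundles

Let $N\subseteq E$ be an invariant smooth real subbundle, possibly defined only after shrinking $U$. Let $\mathcal B^\bullet\subseteq\mathcal A^\bullet$ be the subalgebra generated by $C^\infty_U$ and the annihilator of $N$ in $\mathcal A^{-1}$. It is closed under $\delta$, since $\delta\mathcal A^{-1}\subseteq C^\infty_U$. The dg manifold $Y=(U,\mathcal B^\bullet)$ is the derived zero locus of the image of $s$ in $E/N$.

The graded algebra $\mathcal A^\bullet$ is locally free over $\mathcal B^\bullet$, so $\underline X\to Y$ is an equivariant submersion. Put

$$\mathbb L=\operatorname{Der}_{\mathcal B^\bullet}(\mathcal A^\bullet)\subseteq\mathbb T_{\underline X}.$$

This is an invariant subcomplex, closed under the Lie bracket. It defines an integrable distribution on $[\underline X/G]$, namely the one tangent to the fibres of $[\underline X/G]\to[Y/G]$. It is perfect, because the cotangent complexes of $\underline X$ and $Y$ are. Its fibre at $x\in Z$ is

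$$\mathbb L_x=\big(N_x\xrightarrow{\;t\;}\mathbb T^2_x\to\mathbb T^3_x\to\cdots\big),\tag{5}$$

with $N_x$ in degree $1$.

Here is what the terms in the Theorem mean for this distribution (see [BKSY1, BKSY2]).

- An *isotropic structure* for $\omega_{\rm im}$ is an element $\lambda\in\mathbf C(\underline X/Y)$ of degree $-1$ such that $\mathbf D\lambda$ is the restriction of $\omega_{\rm im}$.
- The 2-form part of $\lambda$ is a null-homotopy of the composite $\mathbb L\to\mathbb T_{[\underline X/G]}\to\mathbb L^\vee[-2]$. The structure is *Lagrangian* if the resulting map
$$\operatorname{Cone}\big(\mathbb L\to\mathbb T_{[\underline X/G]}\big)\longrightarrow\mathbb L^\vee[-2]\tag{6}$$
is a weak equivalence.
- The distribution is *negative definite* if $\omega_{\rm re}$ is negative definite on $H^1(\mathbb L_x)$ for all $x\in Z$.
- It is a *purely derived foliation* if, for all $x\in Z$, we have $H^{\le0}(\mathbb L_x)=0$ and it is represented by a subcomplex of the tangent complex on an invariant chart minimal at $x$. A chart is *minimal* at $x$ if its tangent complex at $x$ has zero differential.

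**Remark 1.** In [BKSY2], following [TV], a distribution on a stack is recorded as a compatible family of distributions on the nerve. Ours is the family tangent to the maps $\underline X_{(j)}\to[Y/G]$. For $j=0$ this is the Lie algebroid $\mathfrak g\ltimes\mathbb L$, which includes the orbit directions. The algebra $\Lambda_{(j)}$ of forms on its leaves consists of the invariant forms on $\underline X\times G^{j+1}$ relative to $Y$.

Using $\Lambda_{(j)}$ in the definition of $\mathbf C(\underline X/Y)$ gives the same isotropic structures. Indeed, the invariant 1-forms on the factors $G$ give an isomorphism

$$\Lambda_{(j)}\cong\Omega_{\underline X_{(j)}/Y_{(j)}}\otimes{\textstyle\bigwedge_{\mathbb R}}\big((\mathfrak g^\vee)^{j+1}\big),$$

compatible with $\delta$ and with the cosimplicial structure. The cosimplicial vector space $j\mapsto(\mathfrak g^\vee)^{j+1}$ has normalized complex $\mathfrak g^\vee\xrightarrow{\sim}\mathfrak g^\vee$, so it is homotopy equivalent to zero. Positive exterior powers and levelwise tensor products preserve this property. Hence the projection to $\mathbf C(\underline X/Y)$ is a quasi-isomorphism on each graded piece of the filtration by $p$. That filtration is complete, so the projection is a quasi-isomorphism.

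**Proposition 2.** *Suppose that, for every $x\in Z$, we have $\dim_{\mathbb R}N_x=r(x)$ and $q$ is real and negative definite on $N_x\cap K_x$. Then $\mathbb L$ is a purely derived foliation, it is negative definite for $\omega_{\rm re}$, and every isotropic structure on it for $\omega_{\rm im}$ is Lagrangian.*

*Proof.* Fix $x\in Z$. By (5), $H^{\le0}(\mathbb L_x)=0$ and $H^1(\mathbb L_x)=V:=N_x\cap K_x$. Negative definiteness now follows from Proposition 1.

The form $q$ vanishes on the image of $ds$, so $V$ embeds in $H^1(\mathbb T_x)$. There $V\cap iV=0$, because $q$ is negative on $V$ and positive on $iV$. Thus

$$\dim_{\mathbb R}V\le h^1,\qquad \dim_{\mathbb R}t(N_x)\le2\operatorname{rk}_{\mathbb C}t .$$

The left sides add up to $\dim_{\mathbb R}N_x$ and the right sides to $r(x)$, so both are equalities. In particular $t(N_x)=t(E_x)$. By (5), the cohomology of $\mathbb L_x$ therefore embeds in that of $\mathbb T_x$:

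$$H^\bullet(\mathbb L_x)=V\oplus H^{\ge2}(\mathbb T_x)\subseteq H^\bullet(\mathbb T_x).\tag{7}$$

The imaginary part of (2) is a perfect real pairing. The subspace (7) is its own orthogonal for this pairing, since $V$ is isotropic and has half the dimension of $H^1(\mathbb T_x)$.

By (7), the cone in (6) has cohomology $H^\bullet(\mathbb T_x)/H^\bullet(\mathbb L_x)$ at $x$. On this quotient the map (6) is induced by the pairing, whatever $\lambda$ is. So (6) is a quasi-isomorphism at every $x\in Z$.

A perfect dg module with acyclic fibre at $x$ is acyclic near $x$. To see this, lift a contracting homotopy $k$ of the fibre to a finitely generated free model; then $\delta k+k\delta$ is invertible near $x$. Away from $Z$ every dg module is acyclic. Hence (6) is a weak equivalence.

It remains to pass to a minimal chart. Near the orbit of $x$, the map $\underline X\to Y$ is the product of $\overline G$ with a map of dg manifolds. Replace the source and target of the latter by minimal charts. The map can be carried along, because the rings of functions on small charts are almost free. We obtain an equivalent map $X'\to Y'$ of invariant minimal charts. Its differential at $x$ is the map induced by $\underline X\to Y$ on tangent cohomology, which is surjective by (7) and the long exact sequence. So $X'\to Y'$ is a submersion near the orbit of $x$, and its relative tangent complex is a subcomplex of $\mathbb T_{X'}$. ∎

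## 3. Construction of the Lagrangian distribution

With $q$ as in Proposition 1, define an invariant complex quadratic form on the bundle $E\oplus F$ by

$$Q(v,\eta)=q(v)+\langle\delta\eta,v\rangle .$$

**Proposition 3.** *At $x\in Z$ the rank of $Q$ is $r(x)$. The function $r$ is locally constant on $Z$.*

*Proof.* Let $e_k=\dim_{\mathbb C}\mathbb T^k_x$, and let $m_k$ be the rank of $\mathbb T^k_x\to\mathbb T^{k+1}_x$, so that $m_1=\operatorname{rk}t$. By (1), $\delta(F_x)$ is the annihilator of $K_x$ and has dimension $m_1$.

A pair $(v,\eta)$ lies in the radical of $Q$ exactly when $v\in K_x$ and $2q(v,\cdot)+\delta\eta=0$. For a given $v\in K_x$, such an $\eta$ exists exactly when $v$ lies in the radical of $q|_{K_x}$. It is then unique up to $\ker\delta$. By Proposition 1, the radical of $q|_{K_x}$ has codimension $h^1+m_1$ in $E_x$. Also $\ker\delta$ has codimension $m_1$ in $F_x$. So $Q$ has rank $h^1+2m_1=r(x)$.

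We have $e_k=m_{k-1}+h^k+m_k$, and (2) gives $h^{-1}=h^3$, $h^0=h^2$ and $h^4=0$. Therefore

$$r=e_{-1}-e_0+e_1+e_2-e_3+m_3,\qquad m_3+m_4=e_4 .$$

The $e_k$ are locally constant. The ranks $m_3$ and $m_4$ are lower semicontinuous on $Z$ and have a locally constant sum, so each is locally constant. Hence so is $r$. ∎

**Proposition 4.** *After shrinking $U$, there are an invariant real subbundle $N\subseteq E$, with $\dim_{\mathbb R}N_x=r(x)$ for $x\in Z$, and a smooth equivariant real-linear map $\varphi:N\to F$, such that the form*

$$q_-(v)=q(v)+\langle\delta\varphi(v),v\rangle,\qquad v\in N,$$

*is real and negative definite.*

*Proof.* The level sets of $r$ are finitely many disjoint closed invariant subsets of $U$. Their images in $B$ have disjoint neighbourhoods, so we may assume that $r$ is constant. If $r=0$, take $N=0$. Suppose $r>0$.

Choose an invariant Hermitian metric on $E\oplus F$, and let $(\,\cdot\,,\cdot\,)$ be its real part. Let $b$ be the symmetric complex bilinear form with $b(w,w)=Q(w)$. Define a real self-adjoint equivariant endomorphism $S$ of $E\oplus F$ by

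$$(Sw,w')=\operatorname{Re}b(w,w').$$

Since $b(iw,iw')=-b(w,w')$, we have $Si=-iS$. So multiplication by $i$ exchanges the eigenspaces for $\sigma$ and $-\sigma$. The kernel of $S$ is the radical of $Q$. By Proposition 3, $S$ has exactly $r$ negative eigenvalues, counted with multiplicity, at each point of $Z$.

The ordered eigenvalues $\sigma_1\le\sigma_2\le\cdots$ are continuous invariant functions on $U$. Shrink $U$ to the open set where $\sigma_r<\min(0,\sigma_{r+1})$, which contains $Z$. Because of this gap, the eigenspaces for $\sigma_1,\dots,\sigma_r$ span a smooth invariant real subbundle $W$ of rank $r$.

The form $\operatorname{Re}Q$ is negative definite on $W$. The bundle $iW$ lies in the sum of the positive eigenspaces, so it is orthogonal to $W=SW$. Hence

$$\operatorname{Im}b(w,w')=-(Sw,iw')=0\qquad\text{for }w,w'\in W .$$

Thus $Q$ is real and negative definite on $W$. But $Q$ vanishes on $0\oplus F$, so $W\cap(0\oplus F)=0$ in every fibre. Therefore $W$ is the graph of a map $\varphi:N\to F$, where $N\subseteq E$ is a subbundle of rank $r$. Finally $q_-(v)=Q(v,\varphi(v))$. ∎

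The Theorem is the case of Quot-schemes in the following statement.

**Proposition 5.** *Assume (A) and (B), and let $N$ be as in Proposition 4. The invariant distribution $\mathbb L$ on $[\underline X/G]$ defined by $N$ is a purely derived foliation, Lagrangian for $\omega_{\rm im}$ and negative definite for $\omega_{\rm re}$.*

*Proof.* In degree $0$, passing from forms relative to $U$ to forms relative to $Y$ means restricting power series from $E$ to $N$. Let $v_k$ be a local frame of $N$, and let $\xi_k\in\mathcal A^{-1}$ restrict to the dual frame. Regard smooth sections of $F$ as elements of $\mathcal A^{-2}\otimes\mathbb C$, and put

$$\mu=\sum_k d\xi_k\;d\big(\varphi(v_k)\big)\ \in\ \Omega^2_{\underline X/Y}\otimes\mathbb C .$$

Since $d$ is linear over $C^\infty_U$, this form does not depend on the choices. So it is global and invariant. By (3),

$$D\mu=-\langle\delta\varphi(u),u\rangle=q|_N-q_- .$$

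Together with (4), this shows that the restriction of $\omega$ to $\mathbf C(\underline X/Y)\otimes\mathbb C$ equals

$$q_-+\mathbf D(\beta+\gamma+\mu).\tag{8}$$

The form $q_-$ and the operator $\mathbf D$ are real. Hence $\lambda=\operatorname{Im}(\beta+\gamma+\mu)$ is an isotropic structure for $\omega_{\rm im}$.

For $x\in Z$ we have $\dim_{\mathbb R}N_x=r(x)$, and $q=q_-$ on $N_x\cap K_x$ by (1). Proposition 2 completes the proof. ∎

**Remark 2.** The restriction $\mathbf C(\underline X)\to\mathbf C(\underline X/Y)$ is surjective, since each of its components comes from a surjection of smooth vector bundles. Lift $\beta+\gamma+\mu$ and subtract its coboundary from $\omega$. By (8), the new representative restricts on the leaves to exactly $q_-$. Its imaginary part vanishes there identically, so the isotropic structure becomes zero, and in particular strictly invariant.
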